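\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\cl}{cl}

\title{A Short Proof of White's Conjecture up to Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lasoń and Michałek proved that the binomials given by symmetric exchanges generate the toric ideal of any matroid up to saturation. We give a short proof of their theorem, with the same explicit exponent. Only chordless cycles in the fundamental graph of a basis need to be considered, and for such a cycle the required exchange can be written down directly.
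\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is a field and $M$ is a matroid of rank $r\geq 1$, with finite ground set $E$ and family of bases $\mathcal{B}$. We shorten $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$. The \emph{toric ideal} $I_M$ is the kernel of the homomorphism
$$S_M=\K[y_D:D\in\mathcal{B}]\longrightarrow\K[x_e:e\in E],\qquad y_D\longmapsto\prod_{e\in D}x_e.$$

Brualdi's \emph{symmetric exchange property} \cite{Br69} states that for bases $D_1,D_2$ and $e\in D_1\setminus D_2$ there is $f\in D_2\setminus D_1$ such that $D_1-e+f$ and $D_2-f+e$ are both bases. Every such exchange gives an element
$$y_{D_1}y_{D_2}-y_{D_1-e+f}\,y_{D_2-f+e}$$
of $I_M$. We write $J_M$ for the ideal generated by all these elements.

\begin{conjecture}[White, \cite{Wh80}]
Every matroid $M$ satisfies $J_M=I_M$.
\end{conjecture}

The equality is known for graphic matroids \cite{Bl08}, sparse paving matroids \cite{Bo13} and strongly base orderable matroids \cite{LaMi14}; see \cite{Er26} for recent work on further classes. In 2026 Larson \cite{Lar26} showed that it fails for a binary matroid of rank $9$. A weaker equality does hold for all matroids, and it is singled out in Lasoń's thesis \cite{La13} as the most important of the results on the conjecture. Let $\m\subset S_M$ be the ideal of all polynomials without constant term. The \emph{saturation} $J_M:\m^\infty$ consists of those $a\in S_M$ for which $a\m^N\subset J_M$ for some $N$.

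\begin{theorem}[Lasoń, Michałek, {\cite[Theorem 3]{LaMi14}, \cite[Theorem 5.4]{La13}}]\label{TheoremMain}
Every matroid $M$ satisfies $J_M:\m^\infty=I_M$. Equivalently, $J_M$ and $I_M$ define the same projective scheme.
\end{theorem}

The only earlier proof we know is the original one. It fixes a basis $B$, rewrites monomials in terms of bases differing from $B$ in one element, and encodes the results as bipartite multigraphs. We keep this first step (Lemma \ref{LemmaMatching}). Most of the original proof is then spent on an arbitrary alternating cycle of two such multigraphs. It passes to a minor, introduces three doubly indexed families of sets, and reaches a contradiction by a simultaneous induction through three lemmas \cite[Lemmas 8--10]{LaMi14}.

We avoid all of that part by choosing a different cycle. One of its edges is allowed to lie in neither multigraph, and in return it can be taken chordless. For a chordless cycle we exhibit two bases explicitly, and one exchange leads from the first to the second (Lemma \ref{LemmaCycle}).

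The ingredients have precedents. The perfect matching in Lemma \ref{LemmaMatching} goes back to Brualdi \cite{Br69}. Chordless cycles are well known to generate the toric ideal of a bipartite graph (cf. \cite{Vi95,OhHi99}), and our proof of Claim \ref{ClaimDegrees} is in effect a proof of this fact. That the two sets in Lemma \ref{LemmaCycle} are bases is a special case of Krogdahl's unique matching lemma \cite{Kr77}, and an exchange of the same shape as ours serves to exclude chords in \cite[Lemma 8]{LaMi14}. None of these results is assumed below. We use only symmetric exchange and the basic properties of circuits and closure \cite[Chapter 1]{Ox92}.

\section{Saturation via Chordless Cycles}\label{SectionProof}

We prove the theorem in the quantitative form of \cite[Claim 4]{LaMi14}, which is also the form used in \cite{La21}. Note that a binomial $y_{B_1}\cdots y_{B_n}-y_{D_1}\cdots y_{D_n}$ lies in $I_M$ exactly when each element of $E$ belongs to equally many $B_i$ and $D_i$.

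\begin{claim}\label{ClaimExponent}
Let $B$ be a basis, let $b=y_{B_1}\cdots y_{B_n}-y_{D_1}\cdots y_{D_n}\in I_M$, and put $d=\sum_i|B_i\setminus B|=\sum_i|D_i\setminus B|$. Then $y_B^{d-n}\,b\in J_M$.
\end{claim}

If $d<n$, then $y_B$ occurs at least $n-d$ times in each monomial of $b$, so $y_B^{d-n}b$ is a polynomial in every case.

The claim implies Theorem \ref{TheoremMain}. Indeed, $I_M$ is prime, contains $J_M$ and contains no variable, so it contains $J_M:\m^\infty$. Conversely, $I_M$ is the kernel of a monomial map, so it is spanned by binomials $b$ as above. As $d\leq rn$, the claim gives $y_B^{(r-1)n}b\in J_M$ for every variable $y_B$. Hence $b\,\m^N\subset J_M$ for large $N$.

\medskip

From now on the basis $B$ is fixed, and $\equiv$ denotes congruence modulo $J_M$. The \emph{fundamental graph} $G$ is the bipartite graph on $E$ in which $f\in B$ and $e\notin B$ are adjacent when $B-f+e$ is a basis. Thus the unique circuit in $B+e$ consists of $e$ and its neighbors. For an edge $fe$ we put $z_{fe}=y_{B-f+e}$, and for a finite multiset $H$ of edges we put $z_H=\prod_{fe\in H}z_{fe}$.

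\begin{lemma}[cf. {\cite[Lemma 5]{LaMi14}}]\label{LemmaMatching}
Let $D$ be a basis and $k=|D\setminus B|$. Then the subgraph of $G$ induced on the symmetric difference $B\triangle D$ has a perfect matching $H$ with $y_B^{k-1}y_D\equiv z_H$.
\end{lemma}

\begin{proof}
If $k=0$ both sides are $1$, and if $k=1$ then $B\triangle D$ is an edge whose variable is $y_D$. If $k\geq 2$, choose $e\in D\setminus B$ and $f\in B\setminus D$ such that $B-f+e$ and $D'=D-e+f$ are bases. Then $fe$ is an edge, $y_By_D\equiv z_{fe}\,y_{D'}$, and $B\triangle D'=(B\triangle D)-e-f$. Add $fe$ to the matching given by induction for $D'$.
\end{proof}

Apply the lemma to $B_1,\dots,B_n$ and multiply, and do the same for $D_1,\dots,D_n$. This gives $y_B^{d-n}b\equiv z_H-z_{H'}$ for two multisets $H,H'$ of $d$ edges. The degree of a vertex $v$ in $H$ is the number of $i$ with $v\in B\triangle B_i$, and its degree in $H'$ is the number of $i$ with $v\in B\triangle D_i$. These numbers agree because $b\in I_M$. So Claim \ref{ClaimExponent} follows from the next statement.

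\begin{claim}\label{ClaimDegrees}
If two finite multisets $H,H'$ of edges of $G$ have the same degree at every vertex, then $z_H\equiv z_{H'}$.
\end{claim}

We first treat the two perfect matchings of a chordless cycle.

\begin{lemma}\label{LemmaCycle}
Let $f_1,e_1,\dots,f_k,e_k$ be the consecutive vertices of a chordless cycle in $G$, where $k\geq 2$ and $f_i\in B$. Then
$$z_{f_1e_1}\cdots z_{f_{k-1}e_{k-1}}\cdot z_{f_ke_k}\equiv z_{f_2e_1}\cdots z_{f_ke_{k-1}}\cdot z_{f_1e_k}.$$
\end{lemma}

\begin{proof}
Consider the $(r-1)$-element set
$$Z=(B\setminus\{f_1,\dots,f_k\})\cup\{e_1,\dots,e_{k-1}\}.$$
Let $i<k$. Since the cycle has no chord, the circuit in $B+e_i$ has exactly two elements outside $Z$, namely $f_i$ and $f_{i+1}$. Therefore $\cl(Z+f_i)=\cl(Z+f_{i+1})$. The sets $Z+f_1,\dots,Z+f_k$ thus have a common closure, and it contains $B$. Being spanning sets of size $r$, they are bases.

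The sets $B\triangle(Z+f_k)$ and $B\triangle(Z+f_1)$ induce the paths $f_1,e_1,\dots,f_{k-1},e_{k-1}$ and $e_1,f_2,\dots,e_{k-1},f_k$. Each of these paths has only one perfect matching, so Lemma \ref{LemmaMatching} gives
$$y_B^{k-2}\,y_{Z+f_k}\equiv z_{f_1e_1}\cdots z_{f_{k-1}e_{k-1}},\qquad
y_B^{k-2}\,y_{Z+f_1}\equiv z_{f_2e_1}\cdots z_{f_ke_{k-1}}.$$
Finally, the symmetric exchange of $f_k$ and $f_1$ gives
$$y_{Z+f_k}\,y_{B-f_k+e_k}\equiv y_{Z+f_1}\,y_{B-f_1+e_k}.$$
Multiplied by $y_B^{k-2}$, this is the required congruence.
\end{proof}

\begin{proof}[Proof of Claim \ref{ClaimDegrees}]
We use induction on $|H|=|H'|$, the empty case being trivial. If $H$ and $H'$ share an edge, delete one copy of it from each and apply the inductive assumption. So suppose that they share no edge.

A vertex met by one of $H,H'$ is also met by the other. Hence there is an infinite walk $v_1,v_2,\dots$ whose edges belong alternately to $H$ and to $H'$. Its consecutive edges are different, so $v_i\neq v_{i+2}$ for all $i$. Call a segment $v_i,\dots,v_j$ \emph{closable} if $j\geq i+2$ and $v_iv_j$ is an edge of $G$. Whenever $v_i=v_j$ with $i<j$, the segment $v_i,\dots,v_{j-1}$ is closable. As $G$ is finite, closable segments exist, and we take a shortest one. A repeated vertex or a chord would yield a shorter one, so its vertices form a chordless cycle of $G$.

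Read the segment from its end in $B$ as $f_1,e_1,\dots,f_k,e_k$, where $k\geq 2$. Interchanging $H$ and $H'$ if necessary, we have
$$f_1e_1,\dots,f_ke_k\in H\qquad\text{and}\qquad f_2e_1,\dots,f_ke_{k-1}\in H'.$$
Obtain $H''$ from $H$ by replacing $f_1e_1,\dots,f_ke_k$ with the other $k$ edges of the cycle. This changes no degree, and $z_H\equiv z_{H''}$ by Lemma \ref{LemmaCycle}. Now $H''$ and $H'$ share the edge $f_2e_1$, so $z_{H''}\equiv z_{H'}$ by the first case.
\end{proof}

This completes the proof of Claim \ref{ClaimExponent} and of Theorem \ref{TheoremMain}.

\section{Remarks}

The proof is constructive, and counting its steps gives a linear bound in White's combinatorial formulation.

\begin{proposition}
Suppose that two multisets of $n$ bases have the same multiset union, and let $B$ be any basis. After $(r-1)n$ copies of $B$ are added to each, one can be turned into the other by at most $4rn$ symmetric exchanges.
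\end{proposition}

\begin{proof}
Every congruence between monomials in Section \ref{SectionProof} comes from a chain of symmetric exchanges, and exchanges are reversible. For $k\geq 1$, Lemma \ref{LemmaMatching} takes $k-1$ exchanges, so passing to $H$ and $H'$ takes at most $2d$ in total. Lemma \ref{LemmaCycle} takes $2(k-2)+1<2(k-1)$ exchanges. After each use of it in the proof of Claim \ref{ClaimDegrees}, the $k-1$ edges $f_2e_1,\dots,f_ke_{k-1}$ are shared and can all be deleted. So that claim takes at most $2d$ exchanges, and the total is at most $4d\leq 4rn$.
\end{proof}

In Lemma \ref{LemmaCycle} we merge only $k-1$ edges of each matching into a basis. Merging all $k$ is impossible in general, because $Z+e_k$ may be dependent.

\begin{example}
Let $M$ be the graphic matroid of $K_4$. Let $B=\{f_1,f_2,f_3\}$ be a star, and let $e_i$ complete a triangle with $f_i$ and $f_{i+1}$ (indices modulo $3$). Then $G$ is a hexagon, and $Z+e_3=\{e_1,e_2,e_3\}$ is a circuit. Writing bases as words, the three exchanges given by Lemma \ref{LemmaCycle} are
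\begin{align*}
\{e_1f_2f_3,\ f_1e_2f_3,\ f_1f_2e_3\}
&\longrightarrow\{f_1f_2f_3,\ e_1e_2f_3,\ f_1f_2e_3\}\\
&\longrightarrow\{f_1f_2f_3,\ e_1e_2f_1,\ f_3f_2e_3\}\\
&\longrightarrow\{f_1e_1f_3,\ f_1f_2e_2,\ f_3f_2e_3\}.
\end{align*}
\end{example}

\end{document}
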